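\documentclass{amsart}
\usepackage{amssymb, stmaryrd}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pair}[2]{\langle #1, #2 \rangle}
\newcommand{\cb}[2]{\llbracket #1, #2 \rrbracket}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\ym}{\mathfrak{ym}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ep}{\epsilon}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
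\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Generalized metrics as flat Cartan geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a generalized metric on an arbitrary Courant algebroid determines a unique flat Cartan connection, modeled on a quadratic Lie algebra built from two free Lie algebras. When the free Lie algebras are replaced by Yang-Mills algebras, flat Cartan connections correspond to solutions of the field equations. This constructs, to all orders, the bosonic tower of connections proposed by Butter. As an application, we classify the formal solutions of the string equations by Lagrangian subalgebras of a single Lie algebra.
\end{abstract}

\maketitle

\section{Introduction}

The geometry of generalized metrics goes back to the work of Siegel \cite{siegel} on T-duality and to the generalized geometry of Hitchin and Gualtieri \cite{gualtieri}. On an exact Courant algebroid, a generalized metric packages a metric and a closed $3$-form, and the NS-NS equations of string theory become the vanishing of generalized Ricci and scalar curvatures \cite{cscw, gf, jv}. The same formalism is used in double field theory \cite{hz} and in Poisson-Lie T-duality \cite{sv}.

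These curvatures are computed from a Levi-Civita connection. Such a connection exists, but it is not unique, even after its divergence has been fixed, and its Riemann tensor depends on the choice \cite{hz}. The situation was recently summarized by Chatzistavrakidis, Hull, Jonke, Lavau, and Schupp \cite{chjls}, who observe that, apart from weaker versions, there is ``so far, no generalised analogue of the fundamental theorem of Riemannian geometry.''

For semi-Riemannian generalized metrics on exact Courant algebroids, Cort\'es, Mackevicius, Mohaupt, and Schiller \cite{cmms} single out one Levi-Civita connection. In that setting the anchor identifies both halves of the generalized metric with $TM$, which is not the case in general. Another approach was proposed by Butter \cite{butter}, building on Pol\'a\v{c}ek and Siegel \cite{ps}. He treats the ambiguity in the connection as a gauge symmetry. This requires a second connection, which is again ambiguous, and so on. Butter carried out the first steps and found that only the Ricci and scalar curvatures survive there. Working with supersymmetry, he proposed that the whole tower of symmetries is dual to a version of the $\mathrm{Maxwell}_\infty$ algebra, and he left open whether a quotient must be taken. The underlying framework is now called generalized Cartan geometry \cite{hho, osten}. To our knowledge, the tower has not been constructed, even in the bosonic case.

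In this paper we construct it. Our first main result is a fundamental theorem for generalized metrics: every generalized metric, on every Courant algebroid, is induced by a \emph{flat} Cartan connection, which is unique up to a unique isomorphism (Theorem \ref{thm:free}). The price is that the model Lie algebra is infinite-dimensional. It is a double of the sum of two free Lie algebras, and it depends only on the signatures of the two halves of the metric.

Our second main result includes the divergence (Theorem \ref{thm:ym}). Here the free Lie algebras, which are the bosonic $\mathrm{Maxwell}_\infty$ algebras \cite{gk}, must be divided by the Yang-Mills equations. Every generalized metric with divergence is then induced by a Cartan connection whose curvature, at all orders, is generated by the Ricci and scalar curvatures. A flat one exists exactly when the field equations hold, and it is unique. This answers the bosonic form of Butter's question. We do not treat the supersymmetric form.

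We express curvature in the Cartan calculus of Cueca and Mehta \cite{cm}. They showed that the Courant bracket and the curvature of a connection, although they are not tensors, are cochains whose failure to be skew-symmetric is controlled by a symbol, and that the differential on such cochains is given by the Cartan formula. In Section \ref{sec:cartan}, we cancel these symbols to obtain an alternating $3$-cochain on the Lie algebras of Section \ref{sec:models}. The Leibniz identity, written with the Cartan formula, gives its Bianchi identity (Proposition \ref{prop:bianchi}), whose leading term is a Chevalley-Eilenberg differential. In Section \ref{sec:main}, this allows us to follow the classical normalization procedure for Cartan connections \cite{tanaka, morimoto, cs}, with the obstructions lying in $H^3$ instead of $H^2$.

Section \ref{sec:lagrangian} contains an application to exact Courant algebroids. We prove that the formal solutions of the field equations are in bijection with conjugacy classes of Lagrangian subalgebras of the model (Theorem \ref{thm:lagrangian}).

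\section{Courant algebroids and generalized metrics}

\subsection{The Cartan formula}
Let $E \to M$ be a Courant algebroid with pairing $\pair{\cdot}{\cdot}$, anchor $\rho$, and Dorfman bracket $\cb{\cdot}{\cdot}$. The bracket satisfies the Leibniz identity
\[ \cb{e_1}{\cb{e_2}{e_3}} = \cb{\cb{e_1}{e_2}}{e_3} + \cb{e_2}{\cb{e_1}{e_3}}, \]
and the function $T(e_1,e_2,e_3) = \pair{\cb{e_1}{e_2}}{e_3}$ satisfies
\begin{equation}\label{eqn:symbol}
\begin{split}
T(e_1,e_2,e_3) + T(e_2,e_1,e_3) &= \rho(e_3)\pair{e_1}{e_2},\\
T(e_1,e_2,e_3) + T(e_1,e_3,e_2) &= \rho(e_1)\pair{e_2}{e_3}.
\end{split}
\end{equation}
Thus $T$ is a $3$-cochain in the sense of Keller and Waldmann \cite{kw}. Cueca and Mehta \cite{cm} identified such cochains with the standard complex of $E$. They proved that its differential is
\begin{equation}\label{eqn:cartan}
\begin{split}
(d_E\omega)(e_0,\dots,e_k) ={}& \sum_i (-1)^i \rho(e_i)\,\omega(\dots,\widehat{e}_i,\dots)\\
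&- \sum_{i<j}(-1)^i \omega(\dots,\widehat{e}_i,\dots,e_{j-1},\cb{e_i}{e_j},e_{j+1},\dots),
\end{split}
\end{equation}
and that $d_E T = 0$.

\begin{lemma}\label{lemma:dT}
Suppose that the pairings among $e_0,\dots,e_3 \in \Gamma(E)$ are constant, and write $e_{ij} = \cb{e_i}{e_j}$. Then $T$ is alternating on these sections, and
\[ \sum_i (-1)^i \rho(e_i) T(\dots,\widehat{e}_i,\dots) = \pair{e_{01}}{e_{23}} - \pair{e_{02}}{e_{13}} + \pair{e_{03}}{e_{12}}. \]
\end{lemma}
\begin{proof}
The first claim follows from \eqref{eqn:symbol}. Put $T_{ijk} = T(e_i,e_j,e_k)$. In three of the six bracket terms of $d_E T$, the bracket is not in the last entry. Moving it there with \eqref{eqn:symbol}, we get
\begin{align*}
-T(e_{01},e_2,e_3) &= -\pair{e_{23}}{e_{01}} + \rho(e_2)T_{013} - \rho(e_3)T_{012},\\
-T(e_1,e_{02},e_3) &= \pair{e_{13}}{e_{02}} - \rho(e_1)T_{023},\\
T(e_0,e_{12},e_3) &= -\pair{e_{03}}{e_{12}} + \rho(e_0)T_{123}.
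\end{align*}
The other three add up to $-\pair{e_{12}}{e_{03}} + \pair{e_{02}}{e_{13}} - \pair{e_{01}}{e_{23}}$. So $d_E T = 0$ is twice the stated identity.
\end{proof}

The same three equations show that the identity is equivalent to the Leibniz identity paired with $e_3$. In particular, it does not depend on $E$ having finite rank.

We will also need to evaluate $T$ in a frame. Let $\phi$ be a frame with constant pairings, let $T_\phi$ be the tensor that agrees with $T$ on the frame, and let $x,y,z$ be vectors of coefficient functions. If $X_x = \rho(\phi x)$ acts on coefficients, then
\begin{equation}\label{eqn:frame}
T(\phi x,\phi y,\phi z) = T_\phi(x,y,z) + \pair{X_x y}{z} - \pair{X_y x}{z} + \pair{X_z x}{y}.
\end{equation}

\subsection{Levi-Civita connections}
Fix real vector spaces $V_+$ and $V_-$ with nondegenerate symmetric forms of any signature, and let $V = V_+ \oplus V_-$. We assume that the fibers of $E$ are isometric to $V$.

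\begin{definition}
A \emph{generalized metric} is an orthogonal splitting $E = E_+ \oplus E_-$ such that the fibers of $E_\pm$ are isometric to $V_\pm$. A \emph{divergence} is a linear map $\dv: \Gamma(E) \to C^\infty(M)$ such that $\dv(fe) = f\dv e + \rho(e)f$.
\end{definition}

An $E$-connection $\nabla$ on $E$ is \emph{Levi-Civita} if it preserves the pairing and the subbundles $E_\pm$, and if
\begin{equation}\label{eqn:torsion}
T(e_1,e_2,e_3) = \pair{\nabla_{e_1}e_2}{e_3} - \pair{\nabla_{e_2}e_1}{e_3} + \pair{\nabla_{e_3}e_1}{e_2}.
\end{equation}
Its divergence is $e \mapsto \tr(\nabla e)$. Its curvature is the $2$-cochain $F_\nabla(e_1,e_2) = [\nabla_{e_1},\nabla_{e_2}] - \nabla_{\cb{e_1}{e_2}}$, which has a nonzero symbol in general \cite{cm}.

Define $\gamma(e_1,e_2) \in \Gamma(E)$ by $\pair{\gamma(e_1,e_2)}{e} = \pair{\nabla_e e_1}{e_2}$. Let $s_a$ be a frame of $E_\pm$ with constant pairings, and let $s^a$ be the dual frame. Repeated indices are always summed. The \emph{Ricci} and \emph{scalar curvatures} are
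\begin{align*}
\Ric^\pm(e,e') &= \pair{F_\nabla(s^a,e)e'}{s_a}, \qquad e \in \Gamma(E_\mp),\ e' \in \Gamma(E_\pm),\\
S^\pm &= \pair{F_\nabla(s^a,s^b)s_b}{s_a} - \tfrac12\pair{\gamma(s^a,s^b)}{\gamma(s_a,s_b)}.
\end{align*}
They depend only on the generalized metric and the divergence of $\nabla$ \cite{cscw, gf, jv}; see also Remark \ref{rmk:indep}. The \emph{field equations} are $\Ric^\pm = 0$ and $S^\pm = 0$.

\begin{example}\label{ex:nsns}
Suppose that $E$ is exact, that the generalized metric corresponds to a semi-Riemannian metric and a closed $3$-form, and that the divergence is taken with respect to the density $e^{-2\varphi}\mathrm{vol}$. Then the field equations are the NS-NS equations with dilaton $\varphi$ \cite{cscw, jv}. In particular, every Ricci-flat metric is a solution.
\end{example}

\section{The model Lie algebras}\label{sec:models}

\subsection{Doubling a graded Lie algebra}
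Let $\ep_a$ and $\ep^a$ be dual bases of $V$, adapted to the splitting. Let $\fn = \bigoplus_{i\geq 1}\fn_i$ be a graded Lie algebra generated by $\fn_1 = V$, and let $\fn' = \bigoplus_{i \geq 2}\fn_i$. The maps $u \mapsto [u,\ep_a]$ are $1$-cocycles on $\fn$ with values in $\fn'$. Taking cup products, we see that
\[ \kappa(u,v) = [u,\ep_a]\wedge[v,\ep^a] \]
is a $2$-cocycle with values in $\bigwedge^2\fn'$.

\begin{definition}
A \emph{twisted cobracket} is a linear map $\delta: \fn \to \bigwedge^2\fn'$ such that $\delta(V) = 0$ and
\begin{equation}\label{eqn:delta}
\delta[u,v] = u\cdot\delta v - v\cdot\delta u + \kappa(u,v).
\end{equation}
\end{definition}
If $\delta$ exists, then it is unique, and it raises the degree by $2$.

Let $\fg = (\fn')^* = \prod_{i\geq 2}\fn_i^*$, viewed as the linear forms on $\fn$ that vanish on $V$. We equip $\fd = \fn\oplus\fg$ with the nondegenerate pairing
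\[ \pair{u+\xi}{v+\eta} = \pair{u_1}{v_1} + \xi(v) + \eta(u), \]
where $u_1$ is the component of $u$ in $V$. Note that $\fg^\perp = V\oplus\fg$. We give $\fn_i$ the \emph{weight} $i$ and $\fn_i^*$ the weight $2-i$.

Given $\delta$, we extend the bracket of $\fn$ to a skew-symmetric bracket on $\fd$. For $\xi,\eta\in\fg$ and $u\in\fn$, we define $[\xi,\eta]\in\fg$ and $[\xi,u] \in \fn'\oplus V\oplus\fg$ by
\begin{equation}\label{eqn:bracket}
[\xi,\eta](u) = \delta u(\xi,\eta), \qquad
[\xi,u] = -\delta u(\xi,\cdot) + \xi([u,\ep_a])\ep^a + (\xi\circ\ad_u)|_{\fn'}.
\end{equation}
Here $(p\wedge q)(\xi,\eta) = \xi(p)\eta(q) - \eta(p)\xi(q)$.

\begin{prop}\label{prop:double}
The space $\fd$ is a Lie algebra with an invariant pairing, and weights add under the bracket.
\end{prop}
\begin{proof}
The statement about weights is clear, and \eqref{eqn:bracket} shows that $\pair{[x]}{\cdot}$ defines an alternating form $(x,y,z)\mapsto\pair{[x,y]}{z}$. The pairing of the Jacobiator with a fourth element is therefore the alternating form
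\[ J(x,y,z,t) = \pair{[x,y]}{[z,t]} + \pair{[y,z]}{[x,t]} + \pair{[z,x]}{[y,t]}. \]
It vanishes when three arguments lie in $\fn$. From \eqref{eqn:bracket},
\[ \pair{[\xi,u]}{[\eta,v]} = \xi([u,\ep_a])\,\eta([v,\ep^a]) - \delta u(\xi,\eta\circ\ad_v) - \delta v(\eta,\xi\circ\ad_u), \]
and it follows that
\[ J(u,v,\xi,\eta) = \big(\delta[u,v] - u\cdot\delta v + v\cdot\delta u - \kappa(u,v)\big)(\xi,\eta) = 0. \]
If $u\in V$, then $[u,\fg]\subseteq\fg^\perp$, so $J(u,\xi,\eta,\zeta) = 0$ for $\xi,\eta,\zeta\in\fg$. Thus $\ad_u$ is a derivation of $\fd$ for all $u\in V$. The elements with this property are closed under the bracket, so they include all of $\fn$. Finally, $J$ vanishes on four elements of $\fg$, because $\fg$ is isotropic and closed under the bracket.
\end{proof}

\begin{remark}
A supersymmetric algebra of this shape is constructed by another method in \cite[Appendix C]{butter}. A bracket on the dual of a free Lie algebra, defined by contraction with a metric, also occurs in the work of Pohlmeyer and Rehren \cite{pr}. We do not use either construction.
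\end{remark}

\subsection{Examples}
In the next two examples, $V$ can be any space with a nondegenerate symmetric form.

\begin{example}
The free Lie algebra $\ff(V)$ has a twisted cobracket. Indeed, \eqref{eqn:delta} says that $u\mapsto(u,\delta u)$ splits the extension defined by $\kappa$, and a splitting can be prescribed freely on $V$.
\end{example}

\begin{example}
Write $\ep_{ab} = [\ep_a,\ep_b]$. The \emph{Yang-Mills algebra} $\ym(V)$ is the quotient of $\ff(V)$ by the ideal generated by the elements $j_b = [\ep^a,\ep_{ab}]$. In $\ff(V)$, using an orthonormal basis of the complexification, we have $\delta\ep_{ab} = \ep_{ac}\wedge\ep_{bc}$ and
\[ \delta j_b = j_c\wedge\ep_{bc} + \ep_{ac}\wedge\big([\ep_a,\ep_{bc}] + [\ep_c,\ep_{ba}]\big) = j_c\wedge\ep_{bc}, \]
since the expression in parentheses is symmetric in $a$ and $c$. By \eqref{eqn:delta}, the composite $\ff(V)\to\bigwedge^2\ym(V)'$ then vanishes on the whole ideal. So $\ym(V)$ has a twisted cobracket.
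\end{example}

Twisted cobrackets add under orthogonal direct sums. From now on, $\fd$ is one of the following:
\begin{itemize}
\item the \emph{free model}, where $\fn = \ff(V_+)\oplus\ff(V_-)$;
\item the \emph{Yang-Mills model}, where $\fn = \ym(V_+)\oplus\ym(V_-)$ and $\dim V_\pm\geq 2$.
\end{itemize}

In both models, $\fn_2 = \bigwedge^2V_+\oplus\bigwedge^2V_-$. The group $G_0 = O(V_+)\times O(V_-)$ acts on $\fd$ by automorphisms. By \eqref{eqn:bracket}, its Lie algebra acts on $V$, and hence on $\fd$, as the weight zero subalgebra $\fn_2^*\subseteq\fg$. For $k\geq 1$, let $\fg^k$ be the part of $\fg$ of weight at most $-k$, and let $G^k = \exp\fg^k$ be the corresponding pro-unipotent group. Since $\fg^1$ lowers weights, the group $G = G_0\ltimes G^1$ acts on $\fd$, preserving the bracket and the pairing. Its Lie algebra is $\fg$. It acts on $\fg^\perp/\fg = V$ through $G_0$.

\subsection{Cohomology}
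Let $C^k_N$ be the finite-dimensional space of alternating $k$-forms on $\fn$ of total weight $N$. Let $\partial$ be the Chevalley-Eilenberg differential, with cohomology $H^k_N$. In particular,
\[ \partial\chi(u,v) = -\chi([u,v]), \qquad \partial\beta(u,v,w) = \cyc\beta(u,[v,w]). \]
For $v \in V$, put $z(v) = \ep^a\wedge[\ep_a,v]$. Also put $\zeta_\pm = \ep^a\wedge\ep^b\wedge\ep_{ab}$, with the sum taken over a basis of $V_\pm$.

\begin{lemma}\label{lemma:cohomology}
In both models, $\partial$ is injective on $C^1_N$ for $N\geq 2$. Furthermore:
\begin{enumerate}
\item In the free model, $H^2_N = 0$ for $N\geq 3$, and $H^3_N = 0$ for all $N$.
\item In the Yang-Mills model, $H^2_N = 0$ for $N\geq 4$, and $H^3_N = 0$ for $N\neq 4$. Evaluation on the $z(v)$ is an isomorphism $H^2_3\cong V^*$. A cocycle in $C^3_4$ is exact if and only if it vanishes on $\zeta_\pm$ and on $z(v)\wedge v'$ for all $v\in V_\pm$ and $v'\in V_\mp$.
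\end{enumerate}
\end{lemma}
\begin{proof}
The first statement holds because $V$ generates $\fn$. A free Lie algebra has no homology above degree $1$, so the K\"unneth formula gives (1).

Connes and Dubois-Violette \cite{cdv} (see also \cite{hs}) proved that, for $\dim V\geq 2$, the trivial module over $U = U(\ym(V))$ has a minimal free resolution
\[ 0\to U\to U\otimes V\to U\otimes V\to U\to\R\to 0, \]
with generators in weights $4,3,1,0$. So the homology of $\ym(V)$ in degrees $0,1,2,3$ has dimensions $1,\dim V,\dim V,1$ and weights $0,1,3,4$, and there is no other homology.

The Yang-Mills relations say that $z(v)$ and $\ep^a\wedge\ep^b\wedge\ep_{ab}$ are cycles in $\ym(V)$. They are nonzero for $v \neq 0$. The boundaries of the same degree and weight come from $\bigwedge^3V$ and $\bigwedge^4V$, respectively. As $O(V)$-modules, the first of these contains no copy of $V$ and the second has no invariants. Hence these cycles span the homology in degrees $2$ and $3$. Applying this to $V_\pm$ and using the K\"unneth formula, we obtain (2).
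\end{proof}

A cochain on $\fn$ has \emph{order $\geq N$} if its components $\omega_i\in C^k_i$ vanish for $i<N$. The group $G$ acts on cochains through $\fn\cong\fd/\fg$. This action preserves the order, and $G^1$ acts trivially on the leading component.

\section{Cartan connections}\label{sec:cartan}

\subsection{Connections and curvature}
A principal $G$-bundle $p: P\to M$ is an inverse limit of finite-dimensional bundles $P/G^k$. We follow the conventions used for infinite jet spaces. Functions and $1$-forms on $P$ are pulled back from some $P/G^k$, while vector fields may have infinitely many components. Let $\cF$ be the algebra of functions on $P$, and let $\xi_P$ be the vector field generated by $\xi\in\fg$.

Put $P_0 = P/G^1$. Since $G^1$ is an iterated extension of vector groups, partitions of unity give a $G_0$-equivariant section $P_0\to P$. We call it a \emph{reduction}.

The pullback Courant algebroid \cite{lbm} is $p^!E = C/C^\perp$, where $C$ consists of the elements $e+X+\alpha$ of $p^*E\oplus TP\oplus T^*P$ with $\rho(e) = p_*X$. This construction is natural in $P$. Where $P = M\times G$, it is the product of $E$ with the standard Courant algebroid of $G$. Using left-invariant vector fields and $1$-forms on $G$, its sections are then
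\begin{equation}\label{eqn:sections}
\big(\cF\otimes_{C^\infty(M)}\Gamma(E)\big)\oplus\Hom(\fn',\cF)\oplus(\cF\otimes\fn').
\end{equation}
The pairing and each component of the bracket are finite sums, so the axioms hold as in finite dimensions.

The following definition is taken from \cite{ps, butter, hho}.

\begin{definition}\label{dfn:cartan}
A \emph{Cartan connection} on $E$ is a principal $G$-bundle $P$ with a linear map $\phi:\fd\to\Gamma(p^!E)$ such that
\begin{enumerate}
\item $\pair{\phi x}{\phi y} = \pair{x}{y}$ for $x,y\in\fd$,
\item $\phi\xi = \xi_P$ for $\xi\in\fg$,
\item $R_g^*(\phi x) = \phi(\Ad_g x)$ for $g\in G$.
\end{enumerate}
It is \emph{flat} if $\cb{\phi x}{\phi y} = \phi[x,y]$ for all $x,y \in \fd$. An \emph{isomorphism} of Cartan connections is an isomorphism of principal bundles over $M$ that intertwines the maps $\phi$.
\end{definition}

Let $\fd_\cF = (\cF\otimes\fn)\oplus\Hom(\fn',\cF)$ be the space of $\fd$-valued functions. By (1) and (2), the map $\phi$ extends to an isometry from $\fd_\cF$ to $\Gamma(p^!E)$, which is locally triangular with respect to \eqref{eqn:sections} and hence bijective. So $\phi$ is a frame. We write $X_x = \rho(\phi x)$.

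The induced map from $V = \fg^\perp/\fg$ to $(\phi\fg)^\perp/\phi\fg = p^*E$ is an equivariant frame. Thus $\phi$ \emph{induces} a generalized metric, and it identifies $P_0$ with the bundle of frames adapted to $E_+\oplus E_-$.

\begin{definition}
The \emph{curvature} of $\phi$ is $K(x,y,z) = T(\phi x,\phi y,\phi z) - \pair{[x,y]}{z}$.
\end{definition}

By Lemma \ref{lemma:dT}, $K$ is alternating. Differentiating (3) gives $\cb{\phi\xi}{\phi y} = \phi[\xi,y]$, so $K$ vanishes when one argument lies in $\fg$. Therefore $K$ is an equivariant function on $P$ with values in the $3$-cochains on $\fn$. It has order $\geq 3$, and it vanishes exactly when $\phi$ is flat.

\begin{prop}[Bianchi identity]\label{prop:bianchi}
For $u_0,\dots,u_3\in\fn$, let $K_{ij} = K(u_i,u_j,\ep_a)\ep^a$. Then
\begin{multline}\label{eqn:bianchi}
\partial K(u_0,\dots,u_3) + \sum_i(-1)^iX_{u_i}K(\dots,\widehat{u}_i,\dots)\\
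= \pair{K_{01}}{K_{23}} - \pair{K_{02}}{K_{13}} + \pair{K_{03}}{K_{12}}.
\end{multline}
In particular, if $K$ has order $\geq N$, then $\partial K_N = 0$.
\end{prop}
\begin{proof}
Apply Lemma \ref{lemma:dT} to the sections $\phi u_i$. On these sections $T$ equals $K$, and
\[ \cb{\phi u_i}{\phi u_j} = \phi\big([u_i,u_j] + K(u_i,u_j,\cdot)\big), \]
where $K(u_i,u_j,\cdot)$ takes values in $\fg^\perp$ and has component $K_{ij}$ in $V$. Now expand the right side of the lemma. The terms without $K$ vanish because $\fn'$ is isotropic. The six terms linear in $K$ add up to $-\partial K$, and the quadratic terms are the right side of \eqref{eqn:bianchi}.

If the $u_i$ have total weight $N$, then every term of \eqref{eqn:bianchi} other than $\partial K$ involves only components of $K$ of weight less than $N$.
\end{proof}

\subsection{Variations and gauge transformations}
Let $\beta$ be a $2$-cochain on $\fn$ of order $\geq 3$. We view it as a skew-symmetric map $\fd\to\fg^\perp$ with $\pair{\beta x}{y} = \beta(x,y)$. It kills $\fg$ and maps $\fg^\perp$ to $\fg$, so $\beta^3 = 0$.

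\begin{lemma}\label{lemma:variation}
Let $(P,\phi)$ be a Cartan connection. The Cartan connections on $P$ that induce the same frame of $p^*E$ are the maps $\phi e^\beta$, where $\beta$ is an equivariant function with values in the $2$-cochains of order $\geq 3$. If $\beta$ has order $\geq N$, then the curvature of $\phi e^\beta$ is $K+\partial\beta_N$ modulo order $\geq N+1$.
\end{lemma}
\begin{proof}
If $\phi'$ is such a connection, then $\phi^{-1}\phi'$ is an equivariant isometry that is the identity on $\fg$ and on $\fg^\perp/\fg$, and therefore on $\fd/\fg^\perp$. So it is unipotent, and its logarithm is the required $\beta$. The converse is immediate.

Let $K^t$ and $X^t$ be associated to $\phi e^{t\beta}$. By \eqref{eqn:frame},
\[ \frac{d}{dt}K^t(u,v,w) = \cyc\Big(\beta(u,[v,w]) + K^t(\beta u,v,w) + X^t_u\beta(v,w)\Big). \]
Suppose that $u,v,w$ have total weight at most $N$. Then $\beta(v,w) = 0$. Also $\beta(u,V) = 0$, so $\beta u\in\fg$ and $K^t(\beta u,v,w) = 0$. Only $\partial\beta$ remains.
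\end{proof}

The automorphisms of $P$ that are the identity on $P_0$ have the form $q\mapsto q\exp\chi(q)$, where $\chi: P\to\fg^1$ is equivariant. We view $\chi$ as a $1$-cochain on $\fn$ of order $\geq 3$.

\begin{lemma}\label{lemma:gauge}
If $\chi$ has order $\geq N \geq 3$, then the corresponding automorphism pulls $\phi$ back to $\phi e^\beta$, where $\beta = -\partial\chi_N$ modulo order $\geq N+1$.
\end{lemma}
\begin{proof}
The automorphism is the time one flow of the vertical vector field $\phi\chi$, which does not depend on $\phi$. This flow acts on $p^!E$ with generator $\cb{\phi\chi}{\cdot}$. For any Cartan connection, \eqref{eqn:frame} gives
\[ \pair{\cb{\phi\chi}{\phi u}}{\phi v} = \chi([u,v]) - X_u\chi(v) + X_v\chi(u). \]
The last two terms have order $\geq N+1$. The result follows by integrating along the flow.
\end{proof}

\begin{remark}\label{rmk:limit}
Suppose that $\beta^{(N)}$ has order $\geq N$ for each $N \geq 3$. Then the product $e^{\beta^{(3)}}e^{\beta^{(4)}}\cdots$ converges, in the sense that each matrix coefficient between two elements of $\fn$ is eventually constant. Its $N$th tail has the form $e^\beta$ with $\beta$ of order $\geq N$. Similarly, a product of automorphisms of increasing order stabilizes on each $P/G^k$.
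\end{remark}

\subsection{Curvature in low weights}
Choose a local section of $P$. Along this section, in terms of \eqref{eqn:sections}, we have
\[ \phi u = s(u) + A(u) + u' \qquad (u\in\fn), \]
where $s(u)$ is a section of $E$, $A(u)$ is a $\fg$-valued function, and $u'$ is the component of $u$ in $\fn'$. Put $B(u,v) = \pair{A(u)}{v}$, which vanishes for $v\in V$. Condition (1) of Definition \ref{dfn:cartan} becomes
\begin{equation}\label{eqn:B}
B(u,v) + B(v,u) = \pair{u}{v} - \pair{s(u)}{s(v)}.
\end{equation}
So $B$ fails to be skew-symmetric by the amount needed to cancel the symbol of $T$ in the following formula.

\begin{prop}\label{prop:local}
Along the section, for $u,v,w \in \fn$,
\begin{align*}
K(u,v,w) ={}& T(su,sv,sw) + \rho(su)B(v,w) - \rho(sv)B(u,w) + \rho(sw)B(u,v)\\
&+ \cyc\Big(B(u,[v,w]) - \pair{[A(u),A(v)]}{w}\Big).
\end{align*}
\end{prop}
\begin{proof}
Apply \eqref{eqn:frame} to a frame made of a frame of $E$ and the left-invariant vector fields and $1$-forms on $G$. The structure functions of $E$ and the derivatives along $M$ give the first line. The structure constants of $\fg\ltimes\fg^*$ contribute $Y = \cyc\pair{[A(u),A(v)]}{w}$.

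By equivariance, the derivative of the coefficients of $\phi v$ along $\xi_P$ is
\[ \phi[\xi,v] - \xi\cdot(A(v)+v'), \]
where the dot denotes the adjoint and coadjoint actions of $\fg$. So the derivatives along $G$ contribute $\cyc\pair{[A(u),v]}{w} - 2Y$. Finally, $\pair{[A(u),v]}{w} = B(u,[v,w])$ and $\pair{[u,v]}{w} = 0$.
\end{proof}

Now fix a reduction, and identify sections of $E$ with equivariant functions $P\to V$. The formula
\begin{equation}\label{eqn:nabla}
\nabla_{f_1}f_2 = (X_{f_1}f_2)|_{P_0}
\end{equation}
defines an $E$-connection that preserves the pairing and the subbundles $E_\pm$. In a local section of the reduction, for $u,v,w\in V$, we have
\begin{equation}\label{eqn:christoffel}
\pair{\nabla_{su}sv}{sw} = -B(u,[v,w]), \qquad s([v,w]) = \gamma(sv,sw),
\end{equation}
where the second equation follows from the first and \eqref{eqn:B}.

Replacing $\phi$ by $\phi e^\beta$ adds $\beta(u,[v,w])$ to $B(u,[v,w])$. In the Yang-Mills model, it therefore changes the divergence of $\nabla$ by the section
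\begin{equation}\label{eqn:divchange}
v\mapsto\beta(z(v))
\end{equation}
of $E^*$. Two reductions differ by an automorphism, and coboundaries vanish on the cycles $z(v)$. By Lemma \ref{lemma:gauge}, it follows that, in the Yang-Mills model, $\phi$ \emph{induces} a divergence that does not depend on the reduction.

\begin{prop}\label{prop:low}
The component $K_3$ vanishes if and only if $\nabla$ is Levi-Civita. In that case, in the Yang-Mills model,
\[ K_4(\zeta_\pm) = S^\pm, \qquad K_4(z(v)\wedge v') = -\Ric^\pm(sv',sv) \]
for $v\in V_\pm$ and $v'\in V_\mp$.
\end{prop}
\begin{proof}
For three elements of $V$, Proposition \ref{prop:local} and \eqref{eqn:christoffel} show that $K$ is the difference of the two sides of \eqref{eqn:torsion}.

Next, write $s_a = s(\ep_a)$, and evaluate Proposition \ref{prop:local} on $(\ep_a,\ep_b,\ep_{cd})$. By \eqref{eqn:christoffel}, the first term is $\pair{\nabla_{\cb{s_a}{s_b}}s_c}{s_d}$. The derivative terms and the quadratic term add up to $-\pair{[\nabla_{s_a},\nabla_{s_b}]s_c}{s_d}$. Hence
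\begin{equation}\label{eqn:weight4}
\begin{split}
K(\ep_a,\ep_b,\ep_{cd}) ={}& -\pair{F_\nabla(s_a,s_b)s_c}{s_d} + B(\ep_{ab},\ep_{cd})\\
&+ B(\ep_a,[\ep_b,\ep_{cd}]) - B(\ep_b,[\ep_a,\ep_{cd}]),
\end{split}
\end{equation}
up to the replacement of $B(\ep_{ab},\ep_{cd})$ by $B(\ep_{cd},\ep_{ab})$, which we now make: the second term of \eqref{eqn:weight4} is to be read as $B(\ep_{cd},\ep_{ab})$.

On $\zeta_\pm$, the last two terms vanish by the Yang-Mills relations. By \eqref{eqn:B} and \eqref{eqn:christoffel}, the second term gives $-\frac12\pair{\gamma(s^a,s^b)}{\gamma(s_a,s_b)}$, and we obtain $S^\pm$. On $z(v)\wedge v' = -\ep^a\wedge v'\wedge[\ep_a,v]$, all the terms involving $B$ vanish, by the Yang-Mills relations and because $V_+$ commutes with $V_-$. The remaining term is $-\Ric^\pm(sv',sv)$.
\end{proof}

\section{Existence and uniqueness}\label{sec:main}

\subsection{Normalization}
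Every generalized metric is induced by some Cartan connection. To see this, let $P_0$ be its bundle of adapted frames, and let $P = P_0\times_{G_0}G$. A principal connection on $P_0$ splits $p^!E$ along $P_0$, equivariantly, as $V\oplus\fg\oplus\fn' = \fd$. This defines $\phi$ along $P_0$, and we extend it by equivariance.

Since $G_0$ is reductive, we can fix $G_0$-invariant complements $Q_N\subseteq C^3_N$ to the coboundaries, as well as equivariant right inverses to $\partial$ on the coboundaries.

\begin{prop}\label{prop:normal}
Let $(P,\phi)$ be a Cartan connection with a reduction, and let $N_0\geq 3$. Then there is a $\beta$ of order $\geq N_0$ such that the curvature of $\phi e^\beta$ satisfies $K_N\in Q_N$ along $P_0$ for all $N\geq N_0$.
\end{prop}
\begin{proof}
Suppose that the condition holds for $N_0\leq i<N$. Choose a $G_0$-equivariant function $\beta_N: P_0\to C^2_N$ such that $K_N+\partial\beta_N\in Q_N$, and extend it to a $G$-equivariant function $\beta^{(N)}$ on $P$. By Lemma \ref{lemma:variation}, replacing $\phi$ by $\phi e^{\beta^{(N)}}$ achieves the condition in weight $N$ and changes nothing in lower weights. By Remark \ref{rmk:limit} and the same lemma, we can pass to the limit.
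\end{proof}

\begin{prop}\label{prop:unique}
Suppose that two flat Cartan connections induce the same generalized metric and, in the Yang-Mills model, the same divergence. Then there is exactly one isomorphism between them.
\end{prop}
\begin{proof}
Using reductions, we identify both principal bundles with $P_0\times_{G_0}G$. By Lemma \ref{lemma:variation}, the two connections are then $\phi$ and $\phi e^\beta$, where $\beta$ has order $\geq N$ for some $N\geq 3$. Both are flat, so $\partial\beta_N = 0$.

By Lemma \ref{lemma:cohomology}, $\beta_N$ is exact. For $N=3$ in the Yang-Mills model, this uses \eqref{eqn:divchange} and the equality of the divergences. Write $\beta_N = \partial\chi_N$, and extend $\chi_N$ from $P_0$ to an equivariant function on $P$. By Lemma \ref{lemma:gauge}, pulling back $\phi e^\beta$ by the corresponding automorphism raises the order of $\beta$. Iterating and using Remark \ref{rmk:limit}, we obtain an isomorphism.

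An automorphism that preserves $\phi$ preserves the frame of $p^*E$, so it is the identity on $P_0$ and has the form $\exp\chi$. If $\chi_N$ is the leading component of $\chi$, then $\partial\chi_N = 0$ by Lemma \ref{lemma:gauge}. Since $\partial$ is injective on $C^1_N$, we conclude that $\chi = 0$.
\end{proof}

\subsection{The free model}

\begin{thm}\label{thm:free}
Let $\fd$ be the free model, and let $E$ be any Courant algebroid with fibers isometric to $V$. Then every generalized metric on $E$ is induced by a flat Cartan connection, which is unique up to a unique isomorphism.
\end{thm}
\begin{proof}
Apply Proposition \ref{prop:normal} with $N_0 = 3$ to a Cartan connection that induces the given metric. Suppose that the resulting curvature has order $\geq N$. Then $K_N$ is a cocycle by Proposition \ref{prop:bianchi}, so it is exact by Lemma \ref{lemma:cohomology}. It also lies in $Q_N$, so it vanishes. By induction, $K = 0$. Uniqueness is Proposition \ref{prop:unique}.
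\end{proof}

When $K = 0$, equation \eqref{eqn:frame} says that $\phi$ identifies $p^!E$ with the action Courant algebroid \cite{lbm} of the action $x\mapsto X_x$. Taking $V_- = 0$, we obtain a statement that does not mention metrics.

\begin{cor}
Every Courant algebroid pulls back, along a canonical principal bundle, to an action Courant algebroid of a Lie algebra that depends only on the signature of the pairing.
\end{cor}

\begin{remark}
Flatness does not make the Riemann tensor disappear. Take $\ep_a,\ep_b\in V_+$ and $\ep_c,\ep_d\in V_-$ in \eqref{eqn:weight4}. Then $K = 0$ gives
\[ \pair{F_\nabla(s_a,s_b)s_c}{s_d} = B(\ep_{cd},\ep_{ab}). \]
So this part of the Cueca-Mehta curvature cochain has become a component of the connection $\phi$.
\end{remark}

\subsection{The Yang-Mills model}

\begin{thm}\label{thm:ym}
Let $\fd$ be the Yang-Mills model, and let $E$ be any Courant algebroid, equipped with a generalized metric and a divergence.
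\begin{enumerate}
\item These data are induced by a Cartan connection with $K_3 = 0$ that has the following property. In any local section of a suitable reduction, all components of $K$ lie in the ideal of functions generated by the components of $\Ric^\pm$ and $S^\pm$ and their iterated derivatives along the image of the anchor.
\item They are induced by a flat Cartan connection if and only if they satisfy the field equations. In that case, the flat connection is unique up to a unique isomorphism.
\end{enumerate}
\end{thm}
\begin{proof}
Start with a Cartan connection that induces the metric, and fix a reduction. Since $H^3_3 = 0$, Propositions \ref{prop:normal} and \ref{prop:bianchi} allow us to assume that $K_3 = 0$. The difference between the given divergence and the induced one is a section of $E^*$. By Lemma \ref{lemma:cohomology} and \eqref{eqn:divchange}, we can remove it using a $\beta$ with $\partial\beta_3 = 0$, and this preserves $K_3 = 0$. Now apply Proposition \ref{prop:normal} with $N_0 = 4$, which does not change $\nabla$.

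Let $I$ be the ideal in (1), and suppose that the components of $K$ of weight less than $N$ lie in $I$. Along the section, $X_u$ is the sum of $\rho(su)$ and a vertical vector field. The former preserves $I$. By equivariance, the latter sends a component of $K$ to a combination of components of the same or lower weight. So \eqref{eqn:bianchi} shows that the components of $\partial K_N$ lie in $I$.

For $N\neq 4$, the map $\partial$ is injective on $Q_N$ by Lemma \ref{lemma:cohomology}. For $N = 4$, an element of $Q_4$ is determined linearly by its differential and its values on the cycles in that lemma, and for $K_4$ these values lie in $I$ by Proposition \ref{prop:low}. In both cases the components of $K_N$ lie in $I$. This proves (1).

If the field equations hold, then $I = 0$, so this connection is flat. The converse follows from Proposition \ref{prop:low}, and uniqueness is Proposition \ref{prop:unique}.
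\end{proof}

\begin{remark}\label{rmk:indep}
These arguments also explain why $\Ric^\pm$ and $S^\pm$ are well-defined. By Lemma \ref{lemma:variation}, every Levi-Civita connection comes from a Cartan connection with $K_3 = 0$. If two of them have the same divergence, then, after an automorphism, the Cartan connections differ by a $\beta$ of order $\geq 4$. This changes $K_4$ by a coboundary.
\end{remark}

\begin{remark}
Theorem \ref{thm:ym} determines the bosonic tower of \cite{butter}. By Lemma \ref{lemma:variation}, the components of the connection in weight $N \geq 3$ that are not fixed by the curvature in weight $N$ are the cocycles in $C^2_N$. Once the divergence is fixed, these are exactly the coboundaries, which form a copy of $\fn_N^*$. So the ambiguities at each stage are dual to the Yang-Mills algebra, which is a proper quotient of the free Lie algebra. For $N = 3$, they are the undetermined components of a Levi-Civita connection. We do not claim that the connection in part (1) is unique when the field equations fail.
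\end{remark}

\section{Lagrangian subalgebras}\label{sec:lagrangian}

In this section, $V$ has signature $(n,n)$ and $M$ is the formal $n$-disc. This means that functions on $M$ and on $M\times G/G^k$ are formal power series in $n$ variables, with coefficients in $\R$ and in $C^\infty(G/G^k)$, respectively. The arguments of Sections \ref{sec:cartan} and \ref{sec:main} apply without change.

A \emph{formal background} is an exact Courant algebroid over $M$ with a generalized metric. In the Yang-Mills model, we also require a divergence that satisfies the field equations. Isomorphisms of backgrounds may cover formal diffeomorphisms. A subalgebra $\fl\subseteq\fd$ is \emph{Lagrangian} if $\fl^\perp = \fl$, and it is \emph{transverse} if $\fl+\fg^\perp = \fd$.

Given a background, let $(P,\phi)$ be its flat Cartan connection, and let $q$ be a point of $P$ over the origin. The stabilizer $\fl_q = \{x \in \fd : X_x(q) = 0\}$ is a subalgebra. In terms of \eqref{eqn:sections}, it is $\ker\rho\oplus\fn'$, so it is Lagrangian and transverse.

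\begin{thm}\label{thm:lagrangian}
In either model, the stabilizer gives a bijection between isomorphism classes of formal backgrounds and $G$-conjugacy classes of transverse Lagrangian subalgebras of $\fd$.
\end{thm}
\begin{proof}
The map is well-defined by Proposition \ref{prop:unique} and equivariance.

Let $\fl$ be a transverse Lagrangian subalgebra. Then $\fl\cap\fg = (\fl+\fg^\perp)^\perp = 0$, so $\fl\cap\fg^\perp$ maps injectively onto an isotropic subspace $L\subseteq V$. If $v\in V$ is orthogonal to $L$, then $\pair{v}{\cdot}|_\fl$ factors through $\fl/(\fl\cap\fg^\perp)\cong\fn'$. It therefore agrees with some $\xi\in\fg$, and $v-\xi\in\fl^\perp = \fl$. So $L$ is Lagrangian. Choosing an isotropic complement $W$ to $L$ in $V$, we have
\begin{equation}\label{eqn:split}
\fd = \fl\oplus W\oplus\fg.
\end{equation}

To prove injectivity, we use the usual description of a transitive action in terms of its stabilizer \cite{gs}. Suppose that $\fl = \fl_q$, and let $Z$ be $\R$ or $V$. To a function $f: P\to Z$, associate the linear map
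\[ U(\fd)\to Z, \qquad x_1\cdots x_k\mapsto(X_{x_1}\cdots X_{x_k}f)(q). \]
This assignment is compatible with products and with the action of $\fd$. The linear map vanishes on $\fl\,U(\fd)$, and it is $\fg$-equivariant if $f$ is equivariant. By \eqref{eqn:split} and the Poincar\'e-Birkhoff-Witt theorem, linear maps with these two properties are freely determined by their restrictions to the symmetric algebra of $W$. The restriction is the Taylor series of $f$ along $t\mapsto\exp(X_t)q$, $t \in W$, and the projection of this map to $M$ is a formal coordinate system.

Thus the functions on $M$ and the sections of $E$ are recovered from $\fl$, together with the pairing and the splitting. The anchor is $f\mapsto X_f$. Every point of $P$ lies on some reduction, so \eqref{eqn:nabla} and \eqref{eqn:torsion} give
\[ T(f_1,f_2,f_3) = \pair{X_{f_1}f_2}{f_3} - \pair{X_{f_2}f_1}{f_3} + \pair{X_{f_3}f_1}{f_2} \]
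on all of $P$. Likewise, $\dv f = \pair{X_{\ep_a}f}{\ep^a}$ in the Yang-Mills model. So $\fl$ determines the background.

To prove surjectivity, let $M$ be the formal neighborhood of $0$ in $W$, and let $P = M\times G$. At $(t,g)\in P$, put $m = e^tg$. Then $\Ad_m$ and $\Theta = dm\,m^{-1}$ are well-defined as power series in $t$. At $t = 0$, the form $\Theta$ identifies $TP$ with $W\oplus\fg$. By \eqref{eqn:split}, solving order by order in $t$, we find for each $x\in\fd$ a unique vector field $X_x$ such that
\[ \ell_x = \Ad_mx - \Theta(X_x) \]
takes values in $\fl$. The map $x\mapsto X_x$ is equivariant, and $X_\xi = \xi_P$ for $\xi \in \fg$.

Write $\hat x = \Ad_mx$. Using the Maurer-Cartan equation and the identity $X\hat y = [\Theta(X),\hat y]$, we compute modulo $\fl$ that
\[ \Theta([X_x,X_y]) \equiv [\hat x-\ell_x,\hat y] - [\hat y-\ell_y,\hat x] - [\hat x-\ell_x,\hat y-\ell_y] \equiv [\hat x,\hat y]. \]
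So we have a transitive action of $\fd$, with Lagrangian stabilizers $\Ad_m^{-1}\fl$.

For $f\in\cF$, the linear form $x\mapsto X_xf$ vanishes on some $\fg^k$, so it is represented by an element $\cD f\in\fd_\cF$. This element is orthogonal to the stabilizers, so $X_{\cD f} = 0$. Under this condition, formula \eqref{eqn:frame} with $T_\phi(x,y,z) = \pair{[x,y]}{z}$ defines a Courant bracket on $\fd_\cF$. This is the construction of action Courant algebroids in \cite{lbm}: the Jacobiator is tensorial, and it vanishes on constant sections.

The Lagrangian subbundle $\Ad_g^{-1}(W\oplus\fg)$ is $G$-invariant, contains $\fg$, and is mapped isomorphically to $TP$ by the anchor. It therefore identifies $\fd_\cF$ with $TP\oplus T^*P$, twisted by an invariant closed $3$-form $\Omega$. Since $\cb{\xi}{\cdot}$ preserves the subbundle for $\xi\in\fg$, we have $\iota_{\xi_P}\Omega = 0$. So $\Omega$ descends to $M$, where it defines an exact Courant algebroid $E$ with $p^!E \cong \fd_\cF$. The constant sections form a flat Cartan connection on $E$ whose stabilizer at $(0,1)$ is $\fl$. In the Yang-Mills model, the induced data satisfy the field equations by Theorem \ref{thm:ym}.
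\end{proof}

\begin{example}
For a constant generalized metric on the standard Courant algebroid, we can take $s(V)$ to be a constant frame, $s(\fn') = 0$, and $B = 0$ in Proposition \ref{prop:local}. So flat space corresponds to $\fl = L\oplus\fn'$, where $L\subseteq V$ is the kernel of the anchor. By Example \ref{ex:nsns}, every formal Ricci-flat metric of the same signature corresponds to another Lagrangian subalgebra of the same Yang-Mills model.
\end{example}

In finite dimensions, backgrounds obtained from a quadratic Lie algebra, an isotropic subalgebra, and a Lagrangian subalgebra are known as \emph{dressing cosets} \cite{ks}, and changing the Lagrangian subalgebra is Poisson-Lie T-duality \cite{sv}. In this language, Theorem \ref{thm:lagrangian} says that, if the double is allowed to be infinite-dimensional, then every formal solution is a dressing coset and is dual to flat space. This is a statement about target space geometry, and we make no claim about the corresponding sigma models.

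\begin{thebibliography}{99}

\bibitem{butter} D. Butter, \emph{Exploring the geometry of supersymmetric double field theory}, arXiv:2101.10328.

\bibitem{cs} A. \v{C}ap and J. Slov\'ak, \emph{Parabolic geometries I}, Amer. Math. Soc., 2009.

\bibitem{chjls} A. Chatzistavrakidis, C. Hull, L. Jonke, S. Lavau, and P. Schupp, \emph{Gravity and generalised geometry from a Lie 2-algebroid perspective}, arXiv:2610.01292.

\bibitem{cscw} A. Coimbra, C. Strickland-Constable, and D. Waldram, \emph{Supergravity as generalised geometry I: type II theories}, JHEP \textbf{11} (2011), 091.

\bibitem{cdv} A. Connes and M. Dubois-Violette, \emph{Yang-Mills algebra}, Lett. Math. Phys. \textbf{61} (2002), 149--158.

\bibitem{cmms} V. Cort\'es, M. Mackevicius, T. Mohaupt, and O. Schiller, \emph{The canonical generalised Levi-Civita connection and its curvature}, arXiv:2507.17604.

\bibitem{cm} M. Cueca and R. A. Mehta, \emph{Courant cohomology, Cartan calculus, connections, curvature, characteristic classes}, arXiv:1911.05898.

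\bibitem{gf} M. Garcia-Fernandez, \emph{Ricci flow, Killing spinors, and T-duality in generalized geometry}, Adv. Math. \textbf{350} (2019), 1059--1108.

\bibitem{gk} J. Gomis and A. Kleinschmidt, \emph{On free Lie algebras and particles in electro-magnetic fields}, JHEP \textbf{07} (2017), 085.

\bibitem{gualtieri} M. Gualtieri, \emph{Branes on Poisson varieties}, The many facets of geometry, Oxford Univ. Press, 2010.

\bibitem{gs} V. Guillemin and S. Sternberg, \emph{An algebraic model of transitive differential geometry}, Bull. Amer. Math. Soc. \textbf{70} (1964), 16--47.

\bibitem{hho} F. Hassler, O. Hul\'ik, and D. Osten, \emph{Current algebra and generalised Cartan geometry}, Phys. Rev. D \textbf{110} (2024).

\bibitem{hs} E. Herscovich and A. Solotar, \emph{Representations of Yang-Mills algebras}, Ann. of Math. \textbf{173} (2011), 1043--1080.

\bibitem{hz} O. Hohm and B. Zwiebach, \emph{On the Riemann tensor in double field theory}, arXiv:1112.5296.

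\bibitem{jv} B. Jur\v{c}o and J. Vysok\'y, \emph{Courant algebroid connections and string effective actions}, arXiv:1612.01540.

\bibitem{kw} F. Keller and S. Waldmann, \emph{Deformation theory of Courant algebroids via the Rothstein algebra}, J. Pure Appl. Algebra \textbf{219} (2015), 3391--3426.

\bibitem{ks} C. Klim\v{c}\'ik and P. \v{S}evera, \emph{Dressing cosets}, Phys. Lett. B \textbf{381} (1996), 56--61.

\bibitem{lbm} D. Li-Bland and E. Meinrenken, \emph{Courant algebroids and Poisson geometry}, Int. Math. Res. Not. (2009), 2106--2145.

\bibitem{morimoto} T. Morimoto, \emph{Geometric structures on filtered manifolds}, Hokkaido Math. J. \textbf{22} (1993), 263--347.

\bibitem{osten} D. Osten, \emph{Generalised Cartan geometry}, arXiv:2605.21809.

\bibitem{pr} K. Pohlmeyer and K.-H. Rehren, \emph{Algebraic properties of the invariant charges of the Nambu-Goto theory}, Comm. Math. Phys. \textbf{105} (1986), 593--627.

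\bibitem{ps} M. Pol\'a\v{c}ek and W. Siegel, \emph{Natural curvature for manifest T-duality}, JHEP \textbf{01} (2014), 026.

\bibitem{sv} P. \v{S}evera and F. Valach, \emph{Courant algebroids, Poisson-Lie T-duality, and type II supergravities}, Comm. Math. Phys. \textbf{375} (2020), 307--344.

\bibitem{siegel} W. Siegel, \emph{Superspace duality in low-energy superstrings}, Phys. Rev. D \textbf{48} (1993), 2826--2837.

\bibitem{tanaka} N. Tanaka, \emph{On the equivalence problems associated with simple graded Lie algebras}, Hokkaido Math. J. \textbf{8} (1979), 23--84.

\end{thebibliography}

\end{document}
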